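\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,noend,noline,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{input}
\SetKwFor{RepeatTimes}{repeat}{times}{end}
\DontPrintSemicolon

\newcommand{\eps}{\varepsilon}
\newcommand{\davg}{\overline{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\dfc}{\mathrm{def}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\Enclose}{\textsc{Enclose}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

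\title{Optimal Estimation of the Distance to $k$-Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sublinear algorithms that estimate how many edges must be added to a simple $n$-vertex graph to make it $k$-edge-connected. We show that $\Theta(1/\eps^2)$ degree and neighbor queries are necessary and sufficient for additive error $\eps kn$. The constants depend neither on $k$ nor on the degrees of the graph. For $k=1$, the task is to count connected components, and our result closes the logarithmic gap left by Chazelle, Rubinfeld, and Trevisan (SIAM J.\ Comput.\ `05) and by Berenbrink, Krayenhoff, and Mallmann-Trenn (Inf.\ Process.\ Lett.\ `14). For $k\geq 2$, it improves the $\Ot(1/\eps^6)$ bound of Marko and Ron (ACM Trans.\ Algorithms `09).

Our estimator invests work according to the degree of the sampled vertex, as does the connectedness tester of Levi, Pallavoor, Raskhodnikova, and Varma. To handle all $k$, we design local algorithms for exact cuts whose cost does not grow with the value of the cut. One is deterministic and makes a number of queries linear in the volume of the target set. The other finds the extreme sets around a vertex of a weighted graph in nearly linear time, and answers a question of Nalam and Saranurak (SODA `23).
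\end{abstract}

\section{Introduction}\label{sec:intro}

This work determines how many queries it takes to estimate the distance of a graph to $k$-edge-connectivity. Suppose that a large network is meant to survive the failure of any $k-1$ links. A property tester can tell us that the network is far from this goal. To plan a repair, we would also like to know roughly how many links are missing. This number is the optimum of the classical edge-connectivity augmentation problem, and it lies between $0$ and $kn$ for a graph on $n$ vertices. We want to estimate it to within $\eps kn$ by querying the adjacency lists of the graph.

For $k=1$, this amounts to estimating the number of connected components, one of the first problems studied in sublinear time. Chazelle, Rubinfeld, and Trevisan~\cite{CRT05} solved it in time $O(\frac{\davg}{\eps^2}\log\frac{\davg}{\eps})$, where $\davg$ is the average degree. Berenbrink, Krayenhoff, and Mallmann-Trenn~\cite{BKM14} improved this to $O(\frac1{\eps^2}\log\frac1\eps)$ for simple graphs, where the known lower bound is $\Omega(1/\eps^2)$. For $k\ge2$, the best bound we are aware of is due to Marko and Ron~\cite{MR09}. In our normalization, it is $O(\frac1{\eps^6}\log\frac1\eps)$. We prove that the query complexity is $\Theta(1/\eps^2)$ for every $k$. That is, up to an absolute constant, the problem is no harder than estimating the bias of a coin.

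Next, we study local algorithms for finding cuts. Such an algorithm gets a vertex of an unknown small set with a small cut, and it should do work comparable to the size of that set. For a set of volume $\nu$ with $\sigma$ vertices and cut value less than $k$, the known exact algorithms make $O(\nu k)$ queries~\cite{FNSYY20} or, for extreme sets, run in time $\Ot(\nu\sigma^2)$~\cite{NS23}. Our estimator can afford neither overhead. We show that the sets relevant to augmentation can be found with $O(\nu)$ queries, and that extreme sets can be found in time $\Ot(\nu)$.

\paragraph{Discussion of our approach.}
Our starting point is the connectedness tester of Levi, Pallavoor, Raskhodnikova, and Varma~\cite{LPRV22}, which refines the work investment strategy of Berman et al.~\cite{BRY14}. It divides the credit for a component among its vertices in proportion to their degrees, and it lets the degree of a sampled vertex determine how much work to invest in the search from that vertex. Shares proportional to degrees, together with random search budgets, also appear in~\cite{CRT05}.

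We use the degree to choose the \emph{scale} of the search. From a vertex of degree $D$, we search with budget $B$ with probability proportional to $D/B^{3/2}$, where $B$ ranges over the powers of $4$ that are at least $D^2/4$. Smaller budgets can be skipped because, in a simple graph, a set with a small cut has a constant fraction of its volume $B$ on vertices of degree $O(\sqrt B)$. The expected work and the variance then become the same convergent geometric series. We obtain an unbiased estimator with variance $O(k^2)$ that makes $O(1)$ queries in expectation.

The partially erased graphs of~\cite{LPRV22} also play a role. Our fast local algorithm discards most adjacency entries, treats the two ends of an edge independently, and searches the directed graph that remains.

\subsection{The Model}

An algorithm knows the vertex set $V$ of an undirected graph $G$ with $n$ vertices and $m$ edges. A \emph{degree query} returns the length $\deg(u)$ of the adjacency list of $u$. A \emph{neighbor query} $(u,i)$ returns the $i$th entry of that list. Graphs have no loops or parallel edges unless we say otherwise. They are unweighted, except in Section~\ref{sec:local} and the results proved there. In a weighted graph, a neighbor query also returns the weight of the edge. In time bounds, we charge unit cost for arithmetic, hashing, and sampling from standard distributions.

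For $X\subseteq V$, the \emph{volume} $\vol(X)$ is $\sum_{u\in X}\deg(u)$, and $d(X)$ is the total weight of the edges leaving $X$. We use the standard inequalities
\[
d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\qquad d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X),
\]
called submodularity and posimodularity, respectively.

\begin{definition}[Augmentation number]
A graph is \emph{$k$-edge-connected} if $d(X)\geq k$ for all $\emptyset\ne X\subsetneq V$. We denote by $\aug_k(G)$ the least number of edges whose addition makes $G$ $k$-edge-connected. The added edges may be parallel to each other or to edges of $G$.
\end{definition}

\begin{definition}[Extreme and cohesive sets]
A nonempty set $S\subseteq V$ is \emph{extreme} if $d(Y)>d(S)$ for all $\emptyset\neq Y\subsetneq S$. For $\lambda>0$, it is \emph{$\lambda$-cohesive} if $d(S)\le\lambda$ and, for all $\emptyset\neq Y\subsetneq S$, the edges between $Y$ and $S\setminus Y$ have total weight at least $\lambda/2$.
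\end{definition}

By posimodularity, any two extreme sets are disjoint or nested. They are therefore described by a tree, which can be computed deterministically in polynomial time~\cite{NGM97}. It can also be computed in nearly linear time, with high probability, by an algorithm of Cen, Li, and Panigrahi~\cite{CLP22}.

\subsection{Our Results}

\subsubsection{Estimating the Distance to $k$-Edge-Connectivity}

Our main result is proved in Section~\ref{sec:estimator}.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $k\geq1$ and $\eps\in(0,1)$, makes $O(1/\eps^2)$ queries to a simple graph $G$ and outputs, with probability at least $2/3$, a number within $\eps kn$ of $\aug_k(G)$. The hidden constant is absolute. The running time is $\poly(1/\eps)$, and it is $O(1/\eps^2)$ when $k=1$. A variant of the algorithm has query and time complexity $\eps^{-2}\polylog(1/\eps)$ for all $k$.
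\end{theorem}

The case $k=1$ estimates the number of connected components to within $\eps n$. We restate that algorithm on its own in Appendix~\ref{sec:components}. A simple reduction (in Section~\ref{sec:lb}) shows that the query bound is optimal for each $k$.

\begin{theorem}\label{thm:lb}
For all $k\geq1$ and $\eps\in(0,1/100]$, estimating $\aug_k(G)$ to within $\eps kn$ with probability at least $2/3$ requires $\Omega(1/\eps^2)$ queries, even for simple graphs of maximum degree at most $k$.
\end{theorem}

In property testing, the \emph{distance} of $G$ to $k$-edge-connectivity is the least number of edge insertions and deletions that produce a simple $k$-edge-connected graph, divided by $m$. An \emph{$(\eps_1,\eps_2)$-tolerant tester}~\cite{PRR06} distinguishes distance at most $\eps_1$ from distance at least $\eps_2$.

\begin{corollary}\label{cor:tolerant}
Let $\delta\in(0,1)$. Suppose that $\davg=2m/n$ is known and that $m\ge Ck^2/\delta$ for a sufficiently large absolute constant $C$. Then the distance to $k$-edge-connectivity can be estimated to within $\delta$ with $O(1+(k/(\delta\davg))^2)$ queries. For $0\le\eps_1<\eps_2<1$ with $\eps_2-\eps_1=3\delta$, there is an $(\eps_1,\eps_2)$-tolerant tester that makes $O(1/\delta^2)$ queries.
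\end{corollary}

The corresponding bound in~\cite{MR09} is $\Ot((k/(\delta\davg))^6)$.

\subsubsection{Finding Cuts Locally}

The next theorem (proved in Section~\ref{sec:queries}) is what makes the query bound in Theorem~\ref{thm:main} independent of $k$.

\begin{theorem}\label{thm:queries}
There is a deterministic algorithm that, given a vertex $v$ of a weighted graph, a number $\lambda>0$, and an integer $\nu\geq1$, makes $O(\nu)$ queries and outputs a set $U$ with $\vol(U)=O(\nu)$. The set $U$ contains every $\lambda$-cohesive set $S$ with $v\in S$ and $\vol(S)\le\nu$. The running time is $\poly(\nu)$.
\end{theorem}

Nalam and Saranurak~\cite{NS23} considered the following problem in weighted graphs: find a set containing $v$ with volume less than $\nu$, fewer than $\sigma$ vertices, and cut weight less than $k$, or report that no extreme set has these properties. They solved it in time $\Ot(\nu\sigma^2)$ from adjacency lists, and in time $\Ot(\sigma^4)$ after $\Ot(m\sigma^2)$ preprocessing. They showed that, under the OMv conjecture, time $\sigma^{2-\Omega(1)}$ is impossible with access to only the adjacency lists and matrix. They asked whether time $\Ot(\sigma^2)$ can be achieved, or even $\Ot(\sigma)$ with nontrivial preprocessing. We achieve the first of these bounds in Section~\ref{sec:time}.

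\begin{theorem}\label{thm:time}
Let $G$ have edge weights in $\{1,\dots,W\}$, and let $\Ot$ hide factors polylogarithmic in $nW$. Given a vertex $v$, one can compute with high probability:
\begin{enumerate}
\item the chain of all extreme sets that contain $v$ and have volume at most $\nu$, in time $\Ot(\nu)$ and without preprocessing;
\item the chain of all extreme sets that contain $v$ and have at most $\sigma$ vertices, in time $\Ot(\sigma^2)$, if the adjacency lists are stored in balanced search trees.
\end{enumerate}
The cut weights and volumes of these sets are computed as well.
\end{theorem}

The search trees in the second item take $O(\log n)$ time to update when an edge is inserted or deleted. This matters because the application in~\cite{NS23} runs the local algorithm on a changing graph.

\subsection{Research Directions and Further Observations}

In Section~\ref{sec:open}, we discuss what our results leave open: the exact running time, graphs with parallel edges, the $\Ot(\sigma)$ bound proposed in~\cite{NS23}, and other notions of connectivity.

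\subsection{Related Work}

Testing $k$-edge-connectivity was first studied by Goldreich and Ron~\cite{GR02} for graphs of bounded degree and by Parnas and Ron~\cite{PR02} for general graphs. Forster et al.~\cite{FNSYY20} obtained testers with a nearly linear dependence on $k$. Palit, Pallavoor, Raskhodnikova, and Varma~\cite{PPRV26} recently gave a tester with $O(\frac k\eps\log\frac1{\eps\davg})$ queries and proved that one-sided error requires $\Omega(k/\eps)$ queries. These testers are not designed to estimate the distance.

The augmentation problem was solved by Watanabe and Nakamura~\cite{WN87}. Its description through extreme sets is developed in~\cite{NGM97}. Marko and Ron~\cite{MR09} brought this description to sublinear algorithms by spreading the demands of extreme sets over their vertices, and we do the same. Picking one random level of a sum and reweighting it is a standard way to get an unbiased estimator; see Rhee and Glynn~\cite{RG15}.

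Local cut detection by reversing paths is due to Chechik et al.~\cite{CHILP17}, and the idea of ending the paths at random is due to Forster et al.~\cite{FNSYY20}. We use both in Section~\ref{sec:time}, together with Karger's sampling technique~\cite{Kar99}. The guessing procedure in Section~\ref{sec:queries} is modeled on branching for important separators~\cite{Mar06}, which were recently studied in the local setting by Anand et al.~\cite{ALLS26}. In that branching, a guess gains one unit of flow. In ours, it gains a constant fraction of the cut value.

\section{Estimating the Distance to $k$-Edge-Connectivity}\label{sec:estimate}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:lb} and Corollary~\ref{cor:tolerant}, using the local algorithms of Section~\ref{sec:local} as subroutines. All graphs here are simple and unweighted.

\subsection{Witnesses to Low Connectivity}\label{sec:witnesses}

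We first write the augmentation number as a sum of contributions of sets that can be recognized locally. The \emph{deficiency} of a nonempty set $X\subseteq V$ is $\dfc(X)=k-d(X)$. The \emph{value} of a family of disjoint nonempty sets is the sum of their deficiencies. Let $\Phi$ be the largest value of such a family. We allow the family $\{V\}$, which has value $k$. For $k=1$, the number $\Phi$ is the number of components, so $\aug_1(G)=\Phi-1$.

\begin{fact}[\cite{WN87}]\label{fact:wn}
For $k\ge2$ and $n\geq 2$, we have $\aug_k(G)=\lceil\Phi'/2\rceil$, where $\Phi'$ is the largest value of a family of disjoint nonempty proper subsets of $V$.
\end{fact}

Since $\Phi=\max\{\Phi',k\}$, it follows that $|\aug_k(G)-\Phi/2|\le k/2$ for $k\geq2$. So it suffices to estimate~$\Phi$.

\begin{definition}[Witness; gain]
A nonempty set $X$ is a \emph{witness} if $\dfc(X)$ is strictly larger than the value of every family of disjoint nonempty proper subsets of $X$, including the empty family. The \emph{children} of a set are the maximal witnesses properly contained in it. The \emph{gain} of a witness $X$ is
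\[
g(X)=\dfc(X)-\sum_{Y\text{ child of }X}\dfc(Y).
\]
\end{definition}

Witnesses have positive deficiency and are extreme. In particular, any two are disjoint or nested, and all gains are positive. Whether $X$ is a witness, and what its gain is, depends only on the edges incident to $X$.

\begin{claim}\label{clm:gains}
\begin{enumerate}
\item A nonempty set is a witness if and only if its deficiency exceeds the total deficiency of its children.
\item The gains of all witnesses sum to $\Phi$.
\item The gains of the witnesses containing any fixed vertex sum to at most $k$.
\end{enumerate}
\end{claim}

\begin{proof}
In a family of disjoint sets, a member that is not a witness can be replaced by a family of its proper subsets without lowering the value. Repeating this gives a family of witnesses. The members of this family that lie inside a witness $Y$ have total deficiency at most $\dfc(Y)$. Hence the children of $X$ form a best family of proper subsets of $X$, which proves the first item. Likewise, $\Phi$ is the total deficiency of the maximal witnesses. The sum of all gains telescopes to the same quantity, which proves the second item.

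The witnesses containing a fixed vertex form a chain $X_1\subsetneq\dots\subsetneq X_t$, and $X_{i-1}$ is a child of $X_i$. Thus $g(X_1)\le\dfc(X_1)$ and $g(X_i)\le\dfc(X_i)-\dfc(X_{i-1})$ for $i>1$. These bounds sum to $\dfc(X_t)\le k$.
\end{proof}

A singleton $\{u\}$ is a witness exactly when $\deg(u)<k$, and then its gain is $k-\deg(u)$. The gain of a larger witness will be shared among its vertices of low degree.

\begin{definition}[Level; low vertices]
The \emph{level} of a witness $X$ with $|X|\geq2$ is the integer $j$ with $4^{j-1}<\vol(X)\le4^j$. For such a witness, $\low(X)=\{u\in X:\deg(u)\le2^{j+1}\}$.
\end{definition}

\begin{claim}\label{clm:low}
A witness $X$ of level $j$ is $k$-cohesive, has volume greater than $k^2$, and satisfies $\vol(\low(X))>4^j/16$.
\end{claim}

\begin{proof}
We have $d(X)\le k-1$. If $X$ is split into two nonempty parts with $e$ edges between them, the parts have total deficiency $\dfc(X)+k-2e$. Hence $e>k/2$, and $X$ is $k$-cohesive.

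Let $e(X)$ be the number of edges inside $X$. Comparing $X$ with the family of its singletons gives $k-d(X)>k|X|-\vol(X)$, that is, $2e(X)>k(|X|-1)$. Since $G$ is simple, $2e(X)\le|X|(|X|-1)$. So $|X|\geq k+1$ and $\vol(X)>k^2$. Consequently, $d(X)\le k-1\le k^2/4<\vol(X)/4$.

Let $T=X\setminus\low(X)$. Vertices of $T$ have degree greater than $2\sqrt{\vol(X)}$, so $|T|^2\le\vol(X)/4$. An edge incident to $T$ lies inside $T$, goes to $\low(X)$, or leaves $X$. Using simplicity again,
\[
\vol(T)\le|T|^2+\vol(\low(X))+d(X)\le\vol(\low(X))+\vol(X)/2.
\]
Since $\vol(X)=\vol(T)+\vol(\low(X))$, we get $\vol(\low(X))\ge\vol(X)/4>4^j/16$.
\end{proof}

\subsection{An Estimator with Constant Expected Query Complexity}\label{sec:estimator}

In this section, we describe our estimator and prove Theorem~\ref{thm:main}. For a vertex $u$ and an integer $j\geq0$, define the \emph{share of $u$ at level $j$} by
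\[
y_j(u)=\sum_{\substack{X\text{ a witness of level }j\\ u\in\low(X)}}g(X)\cdot\frac{\deg(u)}{\vol(\low(X))}.
\]
The shares of all vertices in one witness add up to its gain. So, by Claims~\ref{clm:gains} and~\ref{clm:low},
\begin{equation}\label{eq:shares}
\Phi=\sum_{u\in V}\Big(\max\{k-\deg(u),0\}+\sum_{j\ge0}y_j(u)\Big)
\qquad\text{and}\qquad
y_j(u)\le\frac{16k\deg(u)}{4^j}.
\end{equation}

\begin{claim}\label{clm:compute}
The share $y_j(u)$ can be computed deterministically with $O(4^j)$ queries in time $\poly(2^j)$. For $k=1$, the time is $O(4^j)$.
\end{claim}

\begin{proof}
If $2^j\le k$, there are no witnesses of level $j$, by Claim~\ref{clm:low}. Otherwise, apply Theorem~\ref{thm:queries} with $v=u$, $\lambda=k$, and $\nu=4^j$. The resulting set $U$ contains every witness of level $j$ that contains $u$. Read the lists of $U$, and let $G_U$ be the graph in which $V\setminus U$ is replaced by a single vertex. Subsets of $U$ have the same cuts in $G_U$ as in $G$. Compute the tree of extreme sets of $G_U$. By the first item of Claim~\ref{clm:gains}, one bottom-up pass over the extreme subsets of $U$ identifies the witnesses and their gains. This determines $y_j(u)$.

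For $k=1$, the witnesses are the components, and a breadth first search (BFS) that reads at most $4^j$ entries suffices.
\end{proof}

\begin{algorithm}[ht]
\caption{Unbiased Estimator of $\Phi/n$}\label{alg:estimator}
\Input{An integer $k\ge1$; query access to a simple graph $G$}
Sample a uniformly random vertex $u$ and query $D\gets\deg(u)$.\;
Let $J=\{j\ge0: 2^{j+1}\ge D\}$, and let $\pi_j=D/(4\cdot8^j)$ for $j\in J$.\;
Choose level $j\in J$ with probability $\pi_j$, and choose no level with the remaining probability.\label{step:level}\;
\lIf{no level was chosen}{\Return $\max\{k-D,0\}$.}
Compute $y_j(u)$ and \Return $\max\{k-D,0\}+y_j(u)/\pi_j$.\;
\end{algorithm}

Define the \emph{investment} of a run of Algorithm~\ref{alg:estimator} to be $4^j$ if it chooses level $j$, and $0$ if it chooses no level.

\begin{lemma}\label{lem:estimator}
Algorithm~\ref{alg:estimator} is well defined, and its expected investment is at most $1$. Its output $Y$ satisfies $\E[Y]=\Phi/n$ and $\E[Y^2]\le(65k)^2$.
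\end{lemma}

\begin{proof}
Fix $u$. If $D=0$, then $Y=k$, all shares of $u$ vanish, and nothing is invested. Assume $D\geq1$. Every $j\in J$ has $D/2^j\le2$, so $\sum_{j\in J}D/2^j\le4$. Therefore,
\[
\sum_{j\in J}\pi_j\le\sum_{j\in J}4^j\pi_j=\frac14\sum_{j\in J}\frac D{2^j}\le1.
\]
This shows that Step~\ref{step:level} is well defined and bounds the expected investment.

Let $Y'=Y-\max\{k-D,0\}$. By the definition of low vertices, $y_j(u)=0$ for $j\notin J$. Hence $\E[Y'\mid u]=\sum_{j\geq0}y_j(u)$, and \eqref{eq:shares} gives $\E[Y]=\Phi/n$. Also by \eqref{eq:shares},
\[
\E[Y'^2\mid u]=\sum_{j\in J}\frac{y_j(u)^2}{\pi_j}
\le\sum_{j\in J}\frac{256k^2D^2}{16^j}\cdot\frac{4\cdot8^j}{D}
=1024k^2\sum_{j\in J}\frac D{2^j}\le(64k)^2.
\]
Since $0\le Y\le k+Y'$, the bound on $\E[Y^2]$ follows from the triangle inequality in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<1/\eps$, read the whole graph and compute the answer from Fact~\ref{fact:wn} and the tree of extreme sets, or by BFS when $k=1$. Otherwise, let $s=\lceil2\cdot10^5/\eps^2\rceil$. Choose the vertices and levels for $s$ independent runs of Algorithm~\ref{alg:estimator}. If their total investment exceeds $20s$, abort. If not, complete the runs, and let $\widehat\Phi$ be $n$ times their average output. Return $\widehat\Phi-1$ if $k=1$, and $\widehat\Phi/2$ if $k\geq2$.

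By Markov's inequality, we abort with probability at most $1/20$. By Chebyshev's inequality, the average of $s$ copies of $Y$ differs from $\Phi/n$ by more than $\eps k/2$ with probability at most $4\cdot65^2/(\eps^2s)<1/10$. If neither event occurs, the error is at most $\eps n/2$ for $k=1$, and at most $\eps kn/4+k/2\le\eps kn$ for $k\geq2$. The bounds on queries and time follow from Claim~\ref{clm:compute}, because the total investment is $O(1/\eps^2)$.

For the fast variant, change the proof of Claim~\ref{clm:compute} in two places. Obtain $U$ as the union of $O(\log(1/\eps))$ independent outputs of the first algorithm of Lemma~\ref{lem:weighted}, with $\kappa=k$ and $\nu=4^j$. It suffices for $U$ to contain the largest witness of level $j$ containing $u$, and this fails with probability at most $1/(100s)$. Then compute the extreme sets with the algorithm of~\cite{CLP22}, amplified to the same failure probability. Since $k<2^j=O(1/\eps)$ whenever a search is performed, computing a share takes time $4^j\polylog(1/\eps)$. All shares are correct with probability at least $49/50$.
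\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tolerant}]
Deleting edges never helps. Bang-Jensen and Jord\'an~\cite{BJ98} proved that, for a simple graph with $n>k$ vertices, requiring the augmented graph to be simple increases the optimum by only $O(k^2)$. Thus the distance is within $\delta/2$ of $\aug_k(G)/m$ if $C$ is large enough. Apply Theorem~\ref{thm:main} with $\eps=\min\{1/2,\delta\davg/(4k)\}$, so that $\eps kn\le\delta m/2$.

If $\davg<k/2$, then at least $(kn-2m)/2>m$ edges must be added, and the tolerant tester rejects immediately. Otherwise, the estimate costs $O(1/\delta^2)$ queries, and the tester compares it with $(\eps_1+\eps_2)/2$.
\end{proof}

\subsection{A Lower Bound for Estimating the Distance}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For $\eta\le1/8$ and sufficiently large $N$, estimating the fraction of zeros in a string $x\in\{0,1\}^N$ to within $\eta$, with probability at least $2/3$, requires $\Omega(1/\eta^2)$ queries~\cite{CEG95}.

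Given $x$, form a graph with $N$ disjoint blocks of $k+1$ vertices. Block $i$ is a clique if $x_i=1$ and has no edges if $x_i=0$. Each query to the graph can be answered with one query to $x$. A clique block contributes $k$ to $\Phi$, and an empty block contributes $k(k+1)$. So $\Phi=kN+k^2z$, where $z$ is the number of zeros. An estimate of $\aug_k(G)$ with error $\eps kn$ determines $\Phi$ to within $2\eps kn+k\le4\eps k^2N+k$. For $N\ge1/\eps$, it therefore determines $z/N$ to within $5\eps$.
\end{proof}

\section{Finding Cuts Locally}\label{sec:local}

In this section, we present our two local algorithms. Both compute a small superset of an unknown cohesive set $S$. Once the superset is known, exact cuts inside it can be found by global algorithms.

\subsection{An Algorithm with Linear Query Complexity}\label{sec:queries}

In this section, we prove Theorem~\ref{thm:queries}. The algorithm maintains a set $U\ni v$ of vertices whose lists have been read. Let $\Gamma$ be the set of vertices outside $U$ that have a neighbor in $U$. The difficulty is to decide where in $\Gamma$ to continue, since a few edges leaving $S$ can lead to most of $\Gamma$. We show that the known edges determine a distribution on $\Gamma$ that gives constant probability to $S$.

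\begin{lemma}\label{lem:guess}
Suppose $\Gamma\neq\emptyset$. From $v$, $\lambda$, and the edges incident to $U$, one can compute in polynomial time a probability distribution $\rho$ on $\Gamma$ such that $\rho(S\cap\Gamma)\ge1/2560$ for every $\lambda$-cohesive set $S\ni v$ that is not contained in $U$.
\end{lemma}

For $R$ with $v\in R\subseteq U$, let
\[
f(R)=\min\{d(X):R\subseteq X\subseteq U\}.
\]
This is the value of a maximum flow from $R$ to $\Gamma$ along the known edges. If $R\subseteq S$ and $f(R)$ is noticeably larger than $\lambda$, then a constant fraction of this flow must end in $S$. Our plan is to reach this situation by guessing three more vertices of $S$, each of which raises $f(R)$ by $\lambda/4$.

\begin{definition}[Linked and near vertices]
A vertex $x\in U$ is \emph{linked} if $d(Y)\geq\lambda/2$ for every $Y$ with $x\in Y\subseteq U\setminus\{v\}$. It is \emph{near $R$} if it is linked and $f(R\cup\{x\})\le f(R)+\lambda/4$.
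\end{definition}

The vertex $v$ is near $R$. If $S\ni v$ is $\lambda$-cohesive, then every vertex of $S\cap U$ is linked, because each set $Y$ in the definition splits $S$. Near vertices are bad guesses, but all of them lie behind one small cut.

\begin{claim}\label{clm:near}
If $f(R)<5\lambda/4$, one can compute in polynomial time a set $Z(R)\subseteq U$ that contains all vertices near $R$ and satisfies $d(Z(R))<4\lambda$.
\end{claim}

\begin{proof}
Write $f=f(R)$. For each vertex $x$ near $R$, compute a set attaining $f(R\cup\{x\})$. Among these sets, choose an inclusion-minimal subfamily $X_1,\dots,X_r$ that covers the near vertices. Let $Z(R)$ be its union. Each $X_i$ contains $R$ and has $d(X_i)\le f+\lambda/4$. The intersection of $X_i$ with $X_1\cup\dots\cup X_{i-1}$ contains $R$ for $i\geq 2$, so its cut weight is at least $f$. By submodularity and induction,
\[
d(Z(R))\le f+r\lambda/4.
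\]
It remains to show that $r<10$. Assume $r\ge2$. Let $P_i$ be the set of vertices that belong to $X_i$ and to no other set of the subfamily. Let $L_t$ be the set of vertices that belong to at least $t$ of the sets. We claim that
\begin{equation}\label{eq:rway}
\sum_{i=1}^r d(X_i)\ \ge\ \sum_{i=1}^r d(P_i)+\sum_{t=3}^r d(L_t).
\end{equation}
(For $r=3$, this is the familiar three-way submodular inequality.) Consider an edge whose endpoints belong to the sets indexed by $I$ and by $I'$, respectively. It is counted $|I\triangle I'|$ times on the left. On the right, there are three cases.
\begin{itemize}
\item If neither $I$ nor $I'$ is a singleton, it is counted at most $\big||I|-|I'|\big|$ times.
\item If both are singletons, it is counted $|I\triangle I'|$ times.
\item If only $I$ is a singleton, it is counted once when $I'=\emptyset$, and $1+(|I'|-2)$ times otherwise.
\end{itemize}
In each case the count is at most $|I\triangle I'|$, which proves \eqref{eq:rway}.

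By minimality, $P_i$ contains a near vertex, and that vertex is linked. Also, $v\notin P_i$ since $r\geq2$. So $d(P_i)\ge\lambda/2$. Each $L_t$ contains $R$, so $d(L_t)\ge f$. Now \eqref{eq:rway} gives $r(f+\lambda/4)\ge r\lambda/2+(r-2)f$, that is, $r\le8f/\lambda<10$.
\end{proof}

\begin{algorithm}[ht]
\caption{Guessing an Unread Vertex of a Cohesive Set}\label{alg:guess}
\Input{A vertex $v\in U$, a number $\lambda$, and the edges incident to $U$}
Let $R\gets\{v\}$.\;
\RepeatTimes{$4$}{
\If{$f(R)\ge5\lambda/4$}{
Decompose a maximum flow from $R$ to $\Gamma$ into paths. Pick a path with probability proportional to its flow, and \Return its endpoint in $\Gamma$.\label{step:flow}\;
}
Pick an edge leaving $Z(R)$ with probability proportional to its weight, and let $y$ be its endpoint outside $Z(R)$. If there is no such edge, exit the loop.\label{step:edge}\;
\leIf{$y\in\Gamma$}{\Return $y$}{let $R\gets R\cup\{y\}$.}
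}
\Return an arbitrary vertex of $\Gamma$.\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
Let $\rho$ be the output distribution of Algorithm~\ref{alg:guess}. The algorithm has polynomially many outcomes, and each of its steps reduces to polynomially many flow computations. So $\rho$ can be computed exactly in polynomial time.

Fix $S$ as in the lemma. Every set $X$ with $v\in X\subseteq U$ splits $S$, so edges of total weight at least $\lambda/2$ go from $X\cap S$ to $S\setminus X$. This has two consequences. First, $f(\{v\})\ge\lambda/2$. Second, by Claim~\ref{clm:near}, each execution of Step~\ref{step:edge} picks $y\in S$ with probability at least $1/8$.

Suppose that all vertices picked in Step~\ref{step:edge} lie in $S$. If one of them is in $\Gamma$, the output is in $S$. Otherwise, each of them is linked but not near the current $R$, so adding it raises $f(R)$ by more than $\lambda/4$. After at most three additions, the algorithm reaches Step~\ref{step:flow} with $R\subseteq S$. The paths that leave $S$ carry at most $d(S)\le\lambda$ units of flow, out of at least $5\lambda/4$. So the output is in $S$ with probability at least $1/5$. Altogether, $\rho(S\cap\Gamma)\ge8^{-3}/5=1/2560$.
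\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
If $\deg(v)>\nu$, output the empty set. Otherwise, start with $U=\{v\}$ and read the list of $v$. Every other vertex has a \emph{credit}, initially zero, and we query its degree when it first enters $\Gamma$. Perform $6000\nu$ rounds, stopping early if $\Gamma=\emptyset$. In each round, compute $\rho$ from Lemma~\ref{lem:guess} and add $\rho(u)$ to the credit of each $u\in\Gamma$. Then move to $U$ every vertex of $\Gamma$ whose credit has reached its degree, and read its list.

One unit of credit is distributed per round, so $\vol(U)\le6001\nu$. The number of degree queries is at most one more than the number of neighbor queries. Hence the algorithm makes $O(\nu)$ queries.

Let $S\ni v$ be $\lambda$-cohesive with $\vol(S)\le\nu$. If we stop early, then $S\subseteq U$, since $S$ induces a connected graph. If we do not stop early and $S\not\subseteq U$ at the end, then $S$ has received credit at least $6000\nu/2560>2\nu$. But a vertex $u$ receives credit only while its credit is below $\deg(u)$, so it ends with at most $\deg(u)+1\le2\deg(u)$. The total for $S$ is thus at most $2\nu$, a contradiction.
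\end{proof}

\subsection{An Algorithm with Nearly Linear Running Time}\label{sec:time}

In this section, we prove Theorem~\ref{thm:time}. Sampling the adjacency entries leaves only logarithmically many arcs out of $S$, while $S$ stays well connected. We first solve the resulting directed problem, where we can afford an overhead polynomial in the cut size.

Let $H$ be a directed multigraph, with loops allowed, whose lists of outgoing arcs can be read sequentially. Write $d^+(X)$ for the number of arcs leaving $X$, and $\vol_H(X)$ for the number of arcs with tail in $X$.

\begin{lemma}\label{lem:directed}
There is a randomized algorithm that, given a vertex $v$ of $H$ and positive integers $b$ and $\mu$, outputs a set $U$. Its running time and $\vol_H(U)$ are at most $\mu\cdot\poly(b,\log\mu)$. Suppose that a set $S\ni v$ satisfies:
\begin{enumerate}
\item[(i)] $\vol_H(S)\le\mu$ and $d^+(S)\le b$;
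\item[(ii)] for every $X$ with $v\in X\subsetneq S$, more than $b/5$ arcs go from $X$ to $S\setminus X$.
\end{enumerate}
Then $S\subseteq U$ with probability at least $9/10$.
\end{lemma}

The algorithm pushes flow from $U$ to distant vertices until it is stopped by a cut. If part of $S$ lies beyond this cut, then more than $b/5$ flow paths pass through that part and later exit $S$ along different arcs. We add the tails of these arcs to $U$ while keeping $d^+(U)$ small. Since $S$ has at most $b$ outgoing arcs, this can happen at most four times.

Fix $S$ as in the lemma, and set
\[
\ell=\lceil\log_2(\mu+1)\rceil,\qquad N=5(b+1)^6\ell,\qquad M=10N\mu.
\]
For a set $F$ of arcs, let $H_F$ be $H$ with the arcs of $F$ reversed. Algorithm~\ref{alg:route} is a version of the local cut routine of~\cite{FNSYY20} that starts from a set of vertices.

\begin{algorithm}[ht]
\caption{$\Route(R,r)$}\label{alg:route}
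Let $F\gets\emptyset$.\;
\For{$i=0$ \KwTo $r$}{
Run a BFS from $R$ in $H_F$ until it has scanned $M$ arcs with tails outside $R$.\;
\lIf{the BFS ran out of arcs first}{\Return the set $A$ of reached vertices, and $F$.}
\lIf{$i=r$}{\textbf{fail}.}
Pick one of the $M$ arcs uniformly at random, and call its tail a \emph{sink}.\;
Reverse the BFS path from $R$ to the sink in $H_F$, updating $F$ accordingly.\;
}
\end{algorithm}

\begin{claim}\label{clm:route}
A call $\Route(R,r)$ has the following properties.
\begin{enumerate}
\item If no earlier sink of the call lies in $S$, the next one lies in $S$ with probability at most $\mu/M$.
\item The call does not fail if $d^+(R)\le r$. It also does not fail if $R\subseteq S$, $r\geq b$, and none of its sinks lies in $S$.
\item If it returns $A$ and $F$, then $R\subseteq A$, $d^+(A)\le r$, and $\vol_H(A\setminus R)<M$. From $F$, one can construct arc-disjoint walks in $H$, one for each arc leaving $A$. Each walk starts at the head of its arc, avoids $A$, repeats no arc, and ends at a sink.
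\end{enumerate}
\end{claim}

\begin{proof}
Reversing a path from $R$ to a sink $z\notin R$ has two effects. For every $X\supseteq R$, the number of arcs leaving $X$ drops by one if $z\notin X$, and otherwise stays the same. Outside $R$, the out-degree of $z$ grows by one, and no other out-degree changes.

As long as no sink lies in $S$, at most $\mu$ arcs of $H_F$ have tails in $S\setminus R$. This gives the first item. For the second, consider the search performed after $r$ reversals. In the first case, no arc of $H_F$ leaves $R$. In the second, no arc leaves $S$, so the search scans at most $\mu<M$ arcs. In both cases it runs out of arcs.

For the third item, no arc of $H_F$ leaves $A$, so $d^+(A)\le r$ by the first effect. The second effect gives $\vol_H(A\setminus R)<M$. Moreover, all arcs of $H$ leaving $A$ belong to $F$, and no arc of $F$ enters $A$. Take the arcs leaving $A$ one at a time. From the head of each, follow unused arcs of $F$, in their original direction, for as long as possible. The walk stays outside $A$. At a vertex outside $R$ that is not a sink, equally many arcs of $F$ enter and leave, by the second effect. Hence the walk can stop only at a sink.
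\end{proof}

Next, we define a procedure $\Enclose(P)$ for a walk $P$. Let $x_1,\dots,x_t$ be the vertices of $P$, truncated to the first $\mu$ if there are more. An index $i$ \emph{passes} if the set $R_i=\{x_1,\dots,x_i\}$ has $\vol_H(R_i)\le\mu$ and the call $\Route(R_i,b)$ does not fail. Perform a binary search with a lower index, initially $0$, and an upper index, initially $t+1$. A tested index replaces the lower index if it passes, and the upper index otherwise. When the two indices are consecutive, output the set $A$ returned for the lower index, or the empty set if that index is $0$. At most $\ell$ indices are tested.

\begin{claim}\label{clm:enclose}
The output $B$ of $\Enclose(P)$ has $d^+(B)\le b$ and $\vol_H(B)\le\mu+M$. Suppose that $P$ repeats no arc, starts in $S$, and ends outside $S$. If no sink chosen by the procedure lies in $S$, then $B$ contains the tail of the first arc of $P$ that leaves $S$.
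\end{claim}

\begin{proof}
The bounds follow from Claim~\ref{clm:route}. Let the arc in question be the $h$th arc of $P$. The first $h$ arcs are distinct and have tails in $S$, so $h\le\mu$ and hence $h\le t$. Every tested index $i\le h$ has $R_i\subseteq S$ and passes, by Claim~\ref{clm:route}. So the upper index always exceeds $h$, and the final lower index is at least $h$. Thus $x_h\in B$.
\end{proof}

\begin{algorithm}[ht]
\caption{Covering a Well-Connected Set in a Directed Graph}\label{alg:cover}
\Input{A vertex $v$ and integers $b,\mu$; access to $H$}
\leIf{$\vol_H(\{v\})>\mu$}{\Return $\emptyset$}{let $U\gets\{v\}$.}
\For{$i=1$ \KwTo $5$}{
Call $\Route(U,(b+1)^i)$. If it fails, \Return $\emptyset$.\;
Let $A$ be the returned set, and let $\mathcal P$ be the set of walks from Claim~\ref{clm:route}.\;
Let $U\gets A\cup\bigcup_{P\in\mathcal P}\Enclose(P)$.\;
}
\Return $U$.\;
\end{algorithm}

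\begin{proof}[Proof of Lemma~\ref{lem:directed}]
We analyze Algorithm~\ref{alg:cover}. Round $i$ produces at most $(b+1)^i$ walks. At its end, $d^+(U)\le(b+1)^i+b(b+1)^i=(b+1)^{i+1}$. By Claim~\ref{clm:route}, only the first round can fail. Round $i$ chooses at most $(b+1)^i(1+b\ell)$ sinks, so at most $N$ sinks are chosen in total. Throughout, $\vol_H(U)=O((b+1)^5M)$. There are $O(N)$ searches, and each scans at most $M+\vol_H(R)$ arcs. This gives the bounds on time and volume.

By Claim~\ref{clm:route} and a union bound, with probability at least $1-N\mu/M=9/10$, no sink lies in $S$. Assume this event. Then the first round does not fail either.

Call an arc leaving $S$ \emph{captured} if its tail is in $U$. The set $U$ only grows, so captured arcs stay captured. Consider a round in which $S\not\subseteq A$. By (ii), more than $b/5$ arcs go from $A\cap S$ to $S\setminus A$. The corresponding walks start in $S$ and end at sinks, which are outside $S$. Their first arcs leaving $S$ are distinct, because the walks are arc-disjoint. These arcs were not captured before the round, because the walks avoid $A\supseteq U$. They are captured after the round, by Claim~\ref{clm:enclose}. Five such rounds would capture more than $b$ arcs, contradicting (i). So in some round $S\subseteq A$, and $S\subseteq U$ from then on.
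\end{proof}

We now return to weighted graphs. In the \emph{tree representation}, each adjacency list is kept in two balanced search trees. One is ordered by neighbor. The other is ordered by weight and stores the size and total weight of each subtree.

\begin{fact}[\cite{KS96}]\label{fact:cuts}
In a connected weighted graph on at most $\sigma$ vertices, for every integer $a\ge1$, at most $\sigma^{2a}$ cuts have weight at most $a$ times the weight of a minimum cut.
\end{fact}

\begin{lemma}\label{lem:weighted}
Let $S\ni v$ be $\lambda$-cohesive, and let $\kappa\in[\lambda,2\lambda]$. Each of the following algorithms is given $v$, $\kappa$, and a size bound that holds for $S$. It outputs a set $U$ that contains $S$ with probability at least $3/4$. The bounds on time and on the size of $U$ hold for all inputs.
\begin{enumerate}
\item Given $\nu\ge\vol(S)$, the first algorithm uses adjacency lists. Its running time and $\vol(U)$ are at most $\nu\cdot\polylog(\nu)$.
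\item Given $\sigma\geq|S|$, the second algorithm uses the tree representation. It runs in time $\Ot(\sigma^2)$, and $|U|=\Ot(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, set $\sigma=\nu$, and in the second, set $\nu=\sigma^2$. In both cases $|S|\le\sigma$. Let $p=4000\ln(20\sigma)/\kappa$, and define the \emph{capped weight} of an edge of weight $w$ to be $w'=\min\{w,\kappa\}$.

We define a random directed graph $H$. The list of $u$ in $H$ starts with $\deg(u)$ loops in the first case, and with $\sigma$ loops in the second. Then, independently for each entry $z$ in the list of $u$ in $G$, it has a Poisson number of arcs $(u,z)$, with mean $pw'$.

The arcs out of $u$ can be generated on demand and then stored. Place the capped weights of the entries of $u$ end to end on a line, and run a Poisson process of rate $p$ along it. In the first case, we move through the list sequentially and charge this work to the $\deg(u)$ loops, which have already been read. In the second, we locate each new point in $O(\log n)$ time in the tree ordered by weight.

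Apply Lemma~\ref{lem:directed} to $H$ with $b=\lfloor1.1p\kappa\rfloor$ and $\mu=\lceil\nu(1+20p\kappa)\rceil$. Since $b=O(\log\sigma)$, the time bounds follow. Because of the loops, $\vol(U)\le\vol_H(U)$ in the first case, and $|U|\le\vol_H(U)/\sigma$ in the second. It remains to check conditions (i) and (ii).

The set $S$ has at most $\nu$ loops. The expected number of its other arcs is at most $\nu p\kappa$. In the first case, this holds because $S$ has at most $\nu$ entries. In the second, at most $\sigma^2-1$ entries point inside $S$, and the remaining entries have total weight at most $\kappa$. By Markov's inequality, $\vol_H(S)\le\mu$ with probability at least $19/20$. The number $d^+(S)$ is Poisson with mean at most $p\kappa$. By Chebyshev's inequality, it exceeds $1.1p\kappa$ with probability at most $100/(p\kappa)<1/100$.

With capped weights, every cut of $G[S]$ has weight at least $\kappa/4$. For an integer $a\geq1$, consider the sets $X$ with $v\in X\subsetneq S$ whose cut in $G[S]$ has capped weight in $[a\kappa/4,(a+1)\kappa/4)$. By Fact~\ref{fact:cuts}, there are at most $\sigma^{2a+2}\le\sigma^{4a}$ of them. For each, the number of arcs from $X$ to $S\setminus X$ is Poisson with mean at least $ap\kappa/4$. By the Chernoff bound, it is at most $0.9p\kappa/4$ with probability at most $\exp(-ap\kappa/800)=(20\sigma)^{-5a}$. Summing over $X$ and $a$ gives less than $1/100$. Since $0.9p\kappa/4>b/5$, condition (ii) holds with probability at least $99/100$.

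Including the failure probability in Lemma~\ref{lem:directed}, we fail with probability at most $\frac1{20}+\frac2{100}+\frac1{10}<\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The sets to be reported form a chain. If the chain is nonempty, let $S$ be its largest member. For $\emptyset\ne Y\subsetneq S$, the weight between $Y$ and $S\setminus Y$ is $\frac12(d(Y)+d(S\setminus Y)-d(S))$. This is an integer greater than $d(S)/2$, since $S$ is extreme. Hence $S$ is $\lambda$-cohesive for $\lambda=\max\{d(S),1\}$. Also, $\lambda\le nW$, because $d(S)\le d(\{v\})$.

For each power of two $\kappa\in[1,2nW]$, run the appropriate algorithm of Lemma~\ref{lem:weighted} $O(\log n)$ times. Let $U$ be the union of the outputs. With high probability, $S\subseteq U$.

Build the graph $G_U$ in which $V\setminus U$ is replaced by a single vertex. For the first item, read the lists of $U$. For the second, look up the $\Ot(\sigma^2)$ pairs of vertices of $U$. The weight from $u\in U$ to $V\setminus U$ is then the total weight at $u$ minus the weight from $u$ to $U$. A subset of $U$ is extreme in $G_U$ if and only if it is extreme in $G$. Compute the tree of extreme sets of $G_U$ with the algorithm of~\cite{CLP22}, amplified to high probability in $n$. Report the extreme subsets of $U$ that contain $v$ and satisfy the size bound. Their cut weights and volumes are obtained by adding the vertices of the chain one at a time.
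\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

We have determined, up to an absolute constant, the query complexity of estimating the augmentation number of a simple graph for every $k$. Several questions remain.

\paragraph{Running Time.}
For general $k$, our algorithm with $O(1/\eps^2)$ queries runs in polynomial time, and the fast variant loses a large power of $\log(1/\eps)$. We do not know whether time $O(1/\eps^2)$ is achievable for all $k$. A linear-time version of Theorem~\ref{thm:queries} would be a natural first step.

\paragraph{Parallel Edges.}
Theorem~\ref{thm:queries} applies to weighted graphs, but Claim~\ref{clm:low} needs simplicity. In a multigraph, a witness can consist of two vertices joined by many edges, and reading all of them is wasteful. What is the complexity of estimating the augmentation number of a multigraph of average degree $O(k)$?

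\paragraph{Local Cuts in Time Nearly Linear in the Number of Vertices.}
We do not obtain the $\Ot(\sigma)$ bound that Nalam and Saranurak proposed as a further goal. It would be interesting to achieve it with a data structure that supports fast edge updates.

\paragraph{Directed Graphs and Vertex Connectivity.}
Posimodularity and inequality \eqref{eq:rway} are specific to undirected edge cuts. Can the distance to $k$-edge-connectivity of a directed graph, or the distance to $k$-vertex-connectivity, also be estimated with $O(1/\eps^2)$ queries?

\begin{thebibliography}{FNSYY20}
\small

\bibitem[ALLS26]{ALLS26} A.~Anand, E.~Lee, Y.~Long, and T.~Saranurak. Local important separators with applications to unbreakable decomposition and multicut. arXiv:2610.39030, 2026.

\bibitem[BJ98]{BJ98} J.~Bang-Jensen and T.~Jord\'an. Edge-connectivity augmentation preserving simplicity. \emph{SIAM J. Discrete Math.}, 11(4), 1998.

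\bibitem[BKM14]{BKM14} P.~Berenbrink, B.~Krayenhoff, and F.~Mallmann-Trenn. Estimating the number of connected components in sublinear time. \emph{Inf. Process. Lett.}, 114(11), 2014.

\bibitem[BRY14]{BRY14} P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev. $L_p$-testing. In \emph{STOC}, 2014.

\bibitem[CEG95]{CEG95} R.~Canetti, G.~Even, and O.~Goldreich. Lower bounds for sampling algorithms for estimating the average. \emph{Inf. Process. Lett.}, 53(1), 1995.

\bibitem[CHILP17]{CHILP17} S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis. Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. In \emph{SODA}, 2017.

\bibitem[CLP22]{CLP22} R.~Cen, J.~Li, and D.~Panigrahi. Edge connectivity augmentation in near-linear time. In \emph{STOC}, 2022.

\bibitem[CRT05]{CRT05} B.~Chazelle, R.~Rubinfeld, and L.~Trevisan. Approximating the minimum spanning tree weight in sublinear time. \emph{SIAM J. Comput.}, 34(6), 2005.

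\bibitem[FNSYY20]{FNSYY20} S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai. Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. In \emph{SODA}, 2020.

\bibitem[GR02]{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica}, 32(2), 2002.

\bibitem[Kar99]{Kar99} D.~R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.}, 24(2), 1999.

\bibitem[KS96]{KS96} D.~R. Karger and C.~Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 43(4), 1996.

\bibitem[LPRV22]{LPRV22} A.~Levi, R.~K.~S. Pallavoor, S.~Raskhodnikova, and N.~Varma. Erasure-resilient sublinear-time graph algorithms. \emph{ACM Trans. Comput. Theory}, 14(1), 2022. arXiv:2011.14291.

\bibitem[Mar06]{Mar06} D.~Marx. Parameterized graph separation problems. \emph{Theor. Comput. Sci.}, 351(3), 2006.

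\bibitem[MR09]{MR09} S.~Marko and D.~Ron. Approximating the distance to properties in bounded-degree and general sparse graphs. \emph{ACM Trans. Algorithms}, 5(2), 2009.

\bibitem[NGM97]{NGM97} D.~Naor, D.~Gusfield, and C.~Martel. A fast algorithm for optimally increasing the edge connectivity. \emph{SIAM J. Comput.}, 26(4), 1997.

\bibitem[NS23]{NS23} C.~Nalam and T.~Saranurak. Maximal $k$-edge-connected subgraphs in weighted graphs via local random contraction. In \emph{SODA}, 2023. arXiv:2302.02290.

\bibitem[PPRV26]{PPRV26} D.~Palit, R.~K. Pallavoor, S.~Raskhodnikova, and N.~Varma. Testing connectedness and edge connectedness. arXiv:2610.21299, 2026.

\bibitem[PR02]{PR02} M.~Parnas and D.~Ron. Testing the diameter of graphs. \emph{Random Struct. Algorithms}, 20(2), 2002.

\bibitem[PRR06]{PRR06} M.~Parnas, D.~Ron, and R.~Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. Syst. Sci.}, 72(6), 2006.

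\bibitem[RG15]{RG15} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63(5), 2015.

\bibitem[WN87]{WN87} T.~Watanabe and A.~Nakamura. Edge-connectivity augmentation problems. \emph{J. Comput. Syst. Sci.}, 35(1), 1987.

\end{thebibliography}

\appendix
\section{Estimating the Number of Connected Components}\label{sec:components}

For $k=1$, the witnesses are the connected components, every gain equals $1$, and nothing from Section~\ref{sec:local} is needed. Algorithm~\ref{alg:estimator} then simplifies to Algorithm~\ref{alg:components}. By Lemma~\ref{lem:estimator}, its expected output is the number of components divided by $n$, and both its variance and its expected running time are bounded by absolute constants.

\begin{algorithm}[ht]
\caption{Unbiased Estimator of the Number of Components per Vertex}\label{alg:components}
\Input{Query access to a simple graph $G$}
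Sample a uniformly random vertex $u$ and query $D\gets\deg(u)$. If $D=0$, \Return $1$.\;
Choose an integer $j\geq0$ with $2^{j+1}\ge D$ with probability $D/(4\cdot8^j)$. With the remaining probability, \Return $0$.\;
Run a BFS from $u$ that reads at most $4^j$ adjacency entries.\;
\If{the BFS explored an entire component $C$ and $\vol(C)>4^{j-1}$}{
\Return $4\cdot8^j\big/\vol(\{x\in C:\deg(x)\le2^{j+1}\})$.\;
}
\Return $0$.\;
\end{algorithm}

\end{document}
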